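\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\dbar}{\overline{\partial}}
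\newcommand{\an}{\mathrm{an}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\colim}{colim}

\title{Analytic $A_\infty$-Algebras and the Convergence\\ of Formal Neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ext-algebra of a complex with compact support on a complex manifold has a minimal $A_\infty$-structure whose products obey a geometric series bound. We determine the geometric content of this bound. A smooth formal scheme with projective reduction $Z$ is the completion of a complex manifold if and only if the Ext-algebra of a generator has such an analytic model. Each analytic model determines a canonical manifold, and is the Dolbeault model of a possibly twisted complex on it.

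It follows that the analytic $A_\infty$-structure recovers the germ of the ambient manifold along $Z$, and that its cyclic structure recovers the volume germ. This is a converse to the locality theorem of van Garderen \cite{vG}. We also identify finite analytic $A_\infty$-modules with germs of coherent complexes along $Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The local description of moduli spaces in Donaldson--Thomas theory rests on a convergence theorem. For a complex $E$ on a projective manifold $X$, the work of Fukaya \cite{Fuk}, Tu \cite{Tu} and Toda \cite{Tod} gives a minimal $A_\infty$-structure $\cH^X_E$ on $\Ext^\bullet(E,E)$ with
\begin{equation}\label{eq:bound}
\|m_k\|\le C^k\qquad\text{for all }k .
\end{equation}
On a Calabi--Yau threefold this bound turns the formal potential into a holomorphic function. Van Garderen \cite{vG} developed the homotopy theory of these \emph{analytic} $A_\infty$-algebras, in which morphisms obey the same bound. He attached a cyclic analytic minimal model to each germ of a volume form along the support $Z$ of $E$, and proved that it depends only on the data in an arbitrarily small neighbourhood of $Z$.

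Without the bound, the $A_\infty$-algebra depends only on the \emph{formal} neighbourhood of $Z$. One would like to know what the bound adds: when does a minimal model satisfying \eqref{eq:bound} exist, and what distinguishes two of them? For Jacobi-finite potentials nothing is added, by the finite determinacy theorem of Hua--Keller \cite{HK}.

There is a much older pair of questions in complex geometry. A formal neighbourhood need not come from a complex manifold, and it may come from several. The second phenomenon was found by Arnold \cite{Arn} for elliptic curves in surfaces, and Filip--Tosatti \cite{FT} recently showed that it occurs in projective surfaces. The aim of this paper is to show that the algebraic and the geometric questions are the same, up to a twist.

\subsection{Main result}

Let $\fX$ be a smooth noetherian formal scheme of dimension $n$ over $\C$ whose reduced scheme $Z$ is projective. The scheme $Z$ may be singular or reducible. Let $\Db_Z(\fX)$ be the derived category of complexes with bounded, coherent, torsion cohomology. Let $E$ be a \emph{generator}, meaning that $E$ lies in no proper thick subcategory. An example is $\bigoplus_{i=0}^{\dim Z}\cO_Z(i)$.

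An \emph{analytification} of $\fX$ is a germ of a complex manifold $X$ along $Z$, with an isomorphism between its completion and $\fX^\an$. An \emph{analytic model} of $E$ is a finite dimensional, minimal, strictly unital $A_\infty$-algebra $A$ satisfying \eqref{eq:bound}, with an $A_\infty$-quasi-isomorphism $A\to\RHom(E,E)$. No bound is imposed on the quasi-isomorphism. Each analytification $X$ gives an analytic model $\cH_E^X$, by homotopy transfer from the Dolbeault algebra. Our main theorem goes in the opposite direction.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:1}
Every analytic model $A$ of $E$ determines a canonical analytification $Y_A$ of $\fX$, with the following properties.
\begin{enumerate}
\item If $A=\cH^X_E$ for an analytification $X$, then $Y_A\cong X$ as analytifications.
\item In general there are a $\dbar$-closed $(0,2)$-form $\beta$ on $Y_A$ and an equivalence
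\[
\Psi\colon\Db_Z(\fX)\to\Db_Z(Y_A,\beta),\qquad \Psi(\cO_z)\cong\cO_z\ \text{ for all }z\in Z,
\]
onto the $\beta$-twisted derived category, such that $A$ is analytically isomorphic to $\cH^{Y_A}_{\Psi(E)}$. If $\dim Z\le1$ one can take $\beta=0$.
\end{enumerate}
\end{introthm}

\begin{introcor}[Corollary \ref{cor:main}]
The formal scheme $\fX$ has an analytification if and only if $E$ has an analytic model. In particular, the existence of an analytification depends only on the DG category $\Db_Z(\fX)$.
\end{introcor}

The manifold $Y_A$ is a moduli space of point-like twisted complexes over $A$. The points of $Z$ are perfect $A$-modules. The other points are twisted complexes that need not be nilpotent, and these make sense only because of \eqref{eq:bound}.

The idea of recovering a space from its point objects is due to Bondal--Orlov \cite{BO}. The closest precedent is the work of To\"en--Vaqui\'e \cite{TV}, who construct an algebraic space and a gerbe from a system of points in a smooth and proper DG category. Our category is in general not smooth, and no point of $Y_A\setminus Z$ is an object of it. The use of convergent Maurer--Cartan loci as charts follows \cite{Fuk,Tu,Tod}.

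\subsection{Consequences in complex geometry}

Let $X$ and $X'$ be complex manifolds with compact projective subvarieties $Z$ and $Z'$ and generators $E$ and $E'$. An $A_\infty$-isomorphism $\cH^{X'}_{E'}\to\cH^X_E$ induces an equivalence $\Db_{Z'}(X')\to\Db_Z(X)$. We say that it \emph{preserves points} if this equivalence sends point sheaves to shifted point sheaves.

\begin{introthm}[Theorem \ref{thm:torelli}]\label{thm:3}
An analytic isomorphism $\cH^{X'}_{E'}\to\cH^X_E$ that preserves points induces a biholomorphism of germs $g\colon(X',Z')\to(X,Z)$. Points are always preserved if $\omega_X$ is non-torsion on the normalisation of every irreducible curve in $Z$. An isomorphism of formal neighbourhoods converges if and only if its direct image functor is induced by an analytic $A_\infty$-isomorphism.
\end{introthm}

With no condition on points, the analytic $A_\infty$-algebra still determines the derived category of the germ, $\Db(X,Z)=\colim_{U\supset Z}\Db_{\mathrm{coh}}(U)$.

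\begin{introthm}[Theorem \ref{thm:koszul}]\label{thm:4}
The functor $F\mapsto\RHom(F,E)$ is an anti-equivalence from $\Db(X,Z)$ to the homotopy category of finite analytic $A_\infty$-modules over $\cH^X_E$.
\end{introthm}

This is an analytic counterpart of Efimov's description of a formal completion as a derived double centraliser \cite{Efi}; see also \cite{BNP}. Finally, the Calabi--Yau structures constructed in \cite{vG} account for all the analytic ones.

\begin{introthm}[Theorem \ref{thm:cy}]\label{thm:5}
Let $X$ and $X'$ be projective of dimension $n$. Every analytic right $n$-Calabi--Yau structure on $\cH^X_E$ has the same class in ordinary cyclic cohomology as the structure $\phi^\nu$ of \cite{vG}, for a unique volume germ $\nu$ along $Z$. If an analytic isomorphism between the cyclic models of $\nu'$ and $\nu$ is cyclic and preserves points, then $g^*\nu=\pm\nu'$.
\end{introthm}

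Both existence and uniqueness of analytic models can fail. We give a formal Calabi--Yau threefold whose generators have no analytic model. We also give two sheaves on projective surfaces whose Ext-algebras are $A_\infty$-isomorphic, but not analytically so.

\subsection{Structure of the paper}

In \S\ref{sec:modules} we set up analytic modules and prove a Yoneda lemma with bounds. In \S\ref{sec:dolbeault} we construct $\cH^X_E$ without assuming that $X$ is compact. In \S\ref{sec:moduli} we construct $Y_A$ and prove Theorem \ref{thm:3}. In \S\ref{sec:universal} we construct the universal complex and finish the proof of Theorem \ref{thm:1}. Theorem \ref{thm:4} is proved in \S\ref{sec:koszul}, which depends only on \S\ref{sec:modules} and \S\ref{sec:dolbeault}. Theorem \ref{thm:5} and the examples are in \S\ref{sec:cy}.

\section{Analytic $A_\infty$-modules}\label{sec:modules}

Throughout, $A$ is a finite dimensional, minimal, strictly unital $A_\infty$-algebra satisfying \eqref{eq:bound}. Signs follow the Koszul rule and are suppressed when they play no role.

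\subsection{Banach complexes}

A \emph{Banach complex} is a complex of Banach spaces whose differential is bounded uniformly in the degree. Maps and homotopies are also required to be uniformly bounded, and $V^*$ denotes the continuous dual. We call $V$ \emph{Fredholm} if it is homotopy equivalent to a finite dimensional complex. It then has a \emph{contraction} $(i,p,h)$ onto its cohomology:
\[
pi=1,\qquad 1-ip=[d,h],\qquad hi=0,\quad ph=0,\quad h^2=0 .
\]
Fredholm complexes form a thick subcategory of the homotopy category, and a quasi-isomorphism between them is a homotopy equivalence.

We will often use the perturbation lemma. If $(d+\delta)^2=0$ and $1+h\delta$ is invertible, then
\begin{equation}\label{eq:hpl}
i'=(1+h\delta)^{-1}i,\qquad p'=p(1+\delta h)^{-1},\qquad h'=(1+h\delta)^{-1}h
\end{equation}
is a contraction for $d+\delta$, once $p\delta i'$ is added to the differential of the smaller complex. We apply it after extending scalars to an algebra of series or of differential forms.

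\subsection{Convergent series and modules}

Fix a basis $(a_j)$ of $A$ containing $1$, and let $t_j$ be dual noncommuting variables of degree $1-|a_j|$. The products of $A$ are encoded by a square-zero derivation $d_A$ on formal series in the $t_j$. Each $d_At_j$ is convergent and has order at least two.

For a Banach complex $V$ consider homogeneous series $f=\sum_wf_wt^w$, indexed by words, with $f_w\in V$. For small $r>0$ put
\[
|f|_r=\sum_w\|f_w\|\,r^{|w|},\qquad\|f\|_r=|f|_r+|d_Af|_r .
\]
The series with $\|f\|_r<\infty$ form a Banach complex $V_r$. We write $V\{t\}=\bigcup_{r>0}V_r$, and $V_0$ for the complex of all formal series. If $r'<r$, then $|d_Af|_{r'}$ is bounded by a multiple of $|f|_r$. Hence $V\{t\}$ consists of all convergent series. If $f\in V\{t\}$ has no constant term, then $\|f\|_r\to0$ as $r\to0$.

For a Banach DG algebra $\fg$, an analytic $A_\infty$-morphism $A\to\fg$ is the same as an element $\mu\in\fg\{t\}$ of degree one, without constant term, such that $(d+d_A)\mu+\mu^2=0$.

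\begin{defn}
An \emph{analytic module} is a Banach complex $M$ with an analytic morphism $\mu_M\colon A\to\End(M)$. It is \emph{finite} if $M$ is Fredholm and $1\in A$ acts as the identity on cohomology. It is \emph{minimal} if moreover the differential of $M$ is zero.
\end{defn}

Twisting the differential of $\Hom(M,N)_r$ by $\mu_M$ and $\mu_N$ gives a complex $\Hom_A(M,N)_r$, for all small $r\ge0$. The union over $r>0$ is the complex $\Hom^\an_A(M,N)$ of analytic morphisms. For $M$ minimal and $N$ finite, $\Hom_A(M,N)_0$ computes the ordinary $\RHom_A(M,N)$. We write $\mathsf{mod}^\an A$ for the homotopy category of finite analytic modules.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item Every finite module is homotopy equivalent to a minimal one.
\item If $[d,h]=1$ on $N$ and $\|h\|\,\|\mu_N\|_r<\frac12$, then $\Hom_A(M,N)_r$ is contractible whenever it is defined. So is $\Hom_A(M,N)_0$.
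\item A closed morphism of finite modules whose constant term is a quasi-isomorphism is a homotopy equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) apply \eqref{eq:hpl} with $\delta=\mu_M$, noting that $1+h\mu_M$ is invertible for small $r$. In (2) the boundary of $h$ in $\Hom_A(N,N)_r$ is the invertible element $1+[\mu_N,h]$. For (3) apply (2) to the cone.
\end{proof}

\subsection{An analytic Yoneda lemma}

The dual $A^*$ of the right module $A$ is a minimal analytic module.

\begin{lem}\label{lem:yoneda}
Let $M$ be finite. For all sufficiently small $r\ge0$, the map $\Hom_A(M,A^*)_r\to M^*$ that evaluates the constant term at $1\in A$ is a homotopy equivalence.
\end{lem}

\begin{proof}
We may assume that $M$ is minimal. Give $\C$ the zero action and let $(B,\partial)=\Hom_A(M,\C)_r$. Its elements are sequences of multilinear forms $f(b_1,\dots,b_k,m)$, with $k\ge0$ and $b_i\in A$. The sequences without constant term form the subcomplex $\Hom_A(M,A^*)_r[-1]$, and the quotient is $M^*$. Evaluation at $1$ is, up to sign, left inverse to the connecting map $\lambda\mapsto\lambda\circ\mu_M$. It therefore suffices to contract $B$.

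Put $(sf)(b_1,\dots,b_k,m)=\pm f(1,b_1,\dots,b_k,m)$, so that $|sf|_r\le|f|_r/r$. In $[\partial,s]$ all terms cancel except those where the inserted unit enters a product. As the unit is strict, $[\partial,s]=1+\theta$, where $\theta f$ has no constant term and
\[
(\theta f)(b_1,\dots,b_k,m)=\pm f\big(\mu_M(1,b_1,\dots,b_k)m\big)\qquad(k\ge1).
\]
The operator $\theta$ is bounded, so $s$ is also bounded for $\|\cdot\|_r$. Since $\theta f$ depends only on the constant term of $f$, we have $\theta^2=0$. Hence $s(1-\theta)$ contracts $B$.
\end{proof}

\section{From neighbourhoods to analytic models}\label{sec:dolbeault}

\subsection{Formal neighbourhoods}

Let $\fX$, $Z$ and $E$ be as in the introduction. Write $Z_k$ for the $k$-th infinitesimal neighbourhood of $Z$, and $\widehat\cO_z$ for the complete local ring at a closed point. By GAGA, an analytification $X$ gives an equivalence of DG categories $\Db_Z(\fX)\simeq\Db_Z(X)$. Conversely, every complex manifold containing a compact projective subvariety $Z$ is an analytification of some $\fX$, because the thickenings of $Z$ are algebraic \cite[Theorem 7.3]{Art70}.

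The sheaf $\bigoplus_{i=0}^{\dim Z}\cO_Z(i)$, with $\cO_Z(1)$ very ample, is a generator. Indeed, it generates every $\cO_Z(i)$ by a Koszul complex. Every coherent sheaf on $Z$ has a left resolution by sums of such sheaves, and is a summand of a long truncation because $\Ext$ groups on $\fX$ vanish in large degrees.

\begin{lem}\label{lem:points}
Let $H$ be a $\C$-linear cohomological functor on $\Db_Z(\fX)$, of either variance, such that $\bigoplus_iH(G[i])$ is finite dimensional for all $G$. If $H(\cO_z[i])=0$ for all $z$ and $i$, then $H=0$.
\end{lem}

\begin{proof}
Let $\pi\colon W'\to W$ be a projective resolution of an irreducible subvariety of $Z$. By \cite{BVdB}, the functor $H\circ R\pi_*$ is represented or corepresented by an object of $\Db(W')$. That object is orthogonal to all points, so it is zero. For a coherent sheaf $G$ on $W$, the cone of $G\to R\pi_*\pi^*G$ has support of dimension less than $\dim W$. The claim follows by d\'evissage and induction on dimension.
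\end{proof}

Suppose that $A$ is quasi-isomorphic to $\RHom(E,E)$. Then $\RHom(E,-)$ identifies $\Db_Z(\fX)$ with the category $\Perf A$ of perfect right modules. We need this in families. Let $\xi\colon S\to\fX$ be a morphism from an affine scheme of finite type. The structure sheaf of its graph is perfect and torsion on $S\times\fX$. It is therefore compact in the derived category of quasi-coherent torsion complexes \cite[Proposition 6.12]{AJPV}. That category has the compact generator $\cO_S\boxtimes E$, with endomorphism algebra $\cO(S)\otimes A$. So the graph defines an object
\[
\cO_\xi\in\Perf(\cO(S)\otimes A),
\]
compatibly with base change. We call it the \emph{graph family} of $\xi$. It satisfies $\RHom(G,\cO_\xi)=(\xi^*G)^\vee$ for $G\in\Db_Z(\fX)$. We call $\xi$ an \emph{Artinian point} if $\cO(S)$ is local Artinian.

\subsection{Superconnections}

Let $\sA$ be the sheaf of smooth $(0,\bullet)$-forms on a complex manifold $X$. A \emph{superconnection} is a graded smooth bundle $G$ with an operator $D$ of degree one on $\sA(G)$, satisfying the Leibniz rule for $\dbar$ and $D^2=0$. The part of $D$ of form degree zero makes each fibre $G_x$ a complex. The rank is finite unless we speak of a \emph{Banach superconnection}; in that case the fibres are Banach complexes and all data are smooth in norm.

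We use the following facts from \cite{Blo,CHL}. A superconnection is locally isomorphic to the Dolbeault complex of a bounded complex of holomorphic bundles. Every object of $\Db_{\mathrm{coh}}(X)$ is represented by a superconnection on each relatively compact open set. Finally, $\Gamma(U,\sA(\Hom(F,G)))$ computes $\RHom_U(F,G)$. The last fact follows from the first and the fineness of $\sA$, so it also holds when $G$ is a Banach superconnection.

\begin{lem}\label{lem:open}
Let $G$ be a Banach superconnection. If $G_x$ is Fredholm, then near $x$ it is homotopy equivalent to a superconnection on the trivial bundle with fibre $H(G_x)$. If all fibres over an open set are contractible, then $G$ is contractible there.
\end{lem}

\begin{proof}
Locally $D=\dbar+a$. Let $a_0(x)$ be the differential of $G_x$ and apply \eqref{eq:hpl} with $\delta=a-a_0(x)$. The operator $1+h\delta$ is invertible near $x$, since $\delta$ is small in form degree zero and forms of positive degree are nilpotent. For the second claim, patch local contracting homotopies by a partition of unity. The boundary of the result is $1$ plus a form of positive degree, so it is invertible.
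\end{proof}

Let $G$ be a superconnection with cohomology supported on the compact set $Z$, and let $U\Subset X$ be a neighbourhood of $Z$. Define $\Gamma_U(G)$ as the completion of $\Gamma(X,\sA(G))$ for the seminorm $\|f\|=\sup_U|f|+\sup_U|Df|$. This is a Banach complex, and composition of forms is bounded. For related Banach algebra methods see \cite{AB}.

\begin{lem}\label{lem:hodge}
The complex $\Gamma_U(G)$ is Fredholm and computes $R\Gamma(X,G)$. Any choice $i$ of smooth representatives of its cohomology extends to a contraction $(i,p,h)$ with the following property. There is a neighbourhood $W$ of $Z$ such that
\begin{equation}\label{eq:gain}
\|hf\|_{C^{s+1/2}(K)}\le c_{s,K,K'}\big(\|f\|_{C^s(K')}+\|f\|\big)
\end{equation}
for all $s\in\frac12\mathbb N$ and all compact sets $K\subset\operatorname{int}K'$ with $K'\subset W$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:open} there is an $\sA$-linear homotopy $k$ contracting $G$ off $Z$. Let $\chi$ have compact support in $U$ and equal $1$ on a neighbourhood $W$ of $Z$. Then $u=1-[D,(1-\chi)k]$ is closed and has compact support in $U$; it is a weak unit as in \cite[\S5.4]{vG}.

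The operator $D$ has the symbol of $\dbar$, so it defines an elliptic complex. Choose a properly supported parametrix $\Pi$ of order $-1$, so that $\Sigma=1-[D,\Pi]$ is smoothing. Put
\[
h_0=(1-\chi)k+\Pi u,\qquad\Theta=\Sigma u,\qquad\text{so that}\qquad[D,h_0]=1-\Theta .
\]
Operators of order $-1$ are bounded for the supremum norm, so $h_0$ is bounded on $\Gamma_U(G)$. The chain map $\Theta$ sends $\Gamma_U(G)$ continuously to $\Gamma(X,\sA(G))$, and it is a homotopy inverse to restriction. As an endomorphism of $\Gamma_U(G)$ it is compact. By Riesz theory, $\Gamma_U(G)$ is the sum of a finite dimensional subcomplex and a subcomplex on which $[D,h_0]$ is invertible. So it is Fredholm.

This also gives $p$ and $h_1$ with $pi=1$ and $1-ip=[D,h_1]$, where $h_1-h_0$ maps $\Gamma_U(G)$ continuously to smooth forms. Indeed, changing the smooth representatives $i$ changes the homotopy by a finite rank operator with smooth values. The side conditions are obtained by setting $h_2=(1-ip)h_1(1-ip)$ and $h=h_2Dh_2$. Over $W$ each of these homotopies is pseudodifferential of order $-1$, up to an operator with smooth values. So \eqref{eq:gain} is the Schauder estimate.
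\end{proof}

\subsection{Analytic minimal models}

Let $E$ be a superconnection supported on $Z$, and let $\fg_E=\Gamma_U(\End E)$. Choose a contraction as in Lemma \ref{lem:hodge}, with the identity among the representatives. Homotopy transfer gives a strictly unital minimal model $A=\cH^X_E$ and a quasi-isomorphism $I\colon A\to\fg_E$, which as a series is the solution of
\begin{equation}\label{eq:kuranishi}
I=\sum_ji(a_j)\,t_j-h(I^2).
\end{equation}
The contraction and the product are bounded. By \cite[Appendix A]{Tu}, the algebra $A$, the map $I$ and its quasi-inverse $\fg_E\to A$ are therefore analytic. An analytic quasi-isomorphism between finite dimensional minimal algebras has an analytic inverse \cite[\S2.6]{vG}. Hence any finite dimensional minimal analytic algebra with an analytic quasi-isomorphism to $\fg_E$ is analytically isomorphic to $\cH^X_E$. In particular $\cH^X_E$ is independent of all choices. For projective $X$ it agrees with the model of \cite{Tod,vG}, since the Sobolev norm used there dominates ours.

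Call a series $\sum f_wt^w$ with coefficients in $\sA(G)$ \emph{regular} on an open set if, for a single $r>0$, the sums $\sum\|f_w\|_{C^s(K)}r^{|w|}$ are finite for all $s$ and all compact $K$. Germs of regular series form a fine sheaf $\sA(G)\{t\}$. Since the number of words grows exponentially with their length, this sheaf is also the union over $r>0$ of the sheaves of smooth forms with values in the Banach bundle $G_r$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item The series $I$ is regular near $Z$.
\item Let $G$ be supported on $Z$, and let $\delta$ be a regular Maurer--Cartan series in $\sA(\End G)\{t\}$ without constant term. Then
\[
\Gamma(Z,\sA(G)\{t\})\to\colim_{U\supset Z}\Gamma_U(G)\{t\}
\]
is a quasi-isomorphism for the differential $D+d_A+\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $r$ with $|I|_r<\infty$. Suppose that $\sum\|I_w\|_{C^s(K')}r^{|w|}$ is finite for all compact $K'\subset W$, as it is for $s=0$. The same then holds for $I^2$, because $C^s(K')$ is a Banach algebra. By \eqref{eq:kuranishi} and \eqref{eq:gain} it holds for $I$ with $s+\frac12$ in place of $s$, and with the same $r$.

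(2) Fix a small $U$, and let $(i',p',h')$ be the perturbed contraction of $\Gamma_U(G)\{t\}$. We have $i'y=iy-h\delta i'y$ and $h'f=hf-h\delta h'f$. The argument of (1) shows that $i'y$ is regular near $Z$, and that $h'f$ is regular near $Z$ whenever $f$ is. So the contraction restricts to the subcomplex of series that are regular near $Z$, and the inclusion of this subcomplex is a quasi-isomorphism. Now pass to the colimit over $U$.
\end{proof}

\section{From analytic models to neighbourhoods}\label{sec:moduli}

In this section $A$ is an analytic model of a generator $E$ on $\fX$. We do not assume that $\fX$ has an analytification.

\subsection{Small twisted complexes}

For finite dimensional graded Hermitian spaces $V$ and $V'$, norm $\Hom(V,V')\otimes A$ by $\|\sum b_j\otimes a_j\|=\sum\|b_j\|$. In these norms \eqref{eq:bound} holds with a constant $C$ that is independent of the spaces. Fix $0<\rho<1/C$.

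A \emph{small twisted complex} over a complex space $S$ is a pair $T=(V,\alpha)$, where $\alpha\colon S\to(\End V\otimes A)^1$ is holomorphic, $\|\alpha\|<\rho$, and
\[
\sum_km_k(\alpha,\dots,\alpha)=0 .
\]
Inserting the elements $\alpha$ in all positions gives convergent products on the sheaves $\sHom(T,T')=\cO_S\otimes\Hom(V,V')\otimes A$. These form a strictly unital $\cO_S$-linear $A_\infty$-category.

A \emph{family} over $S$ is an object $P=(T,e)$ of the idempotent completion of its homotopy category. We only use families locally on $S$. For two families, $\sHom(P,Q)$ is a homotopy summand of a finite free complex. It is therefore perfect and commutes with base change. Near $s\in S$ it has a \emph{minimal form}: a finite free complex whose differential vanishes at $s$. By Nakayama's lemma applied to these complexes, a morphism of families that is invertible at $s$ is invertible near $s$.

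A strictly triangular $\alpha$ becomes small, locally on $S$, after conjugation by a diagonal matrix. Thus for an affine scheme $S$, every perfect $\cO(S)\otimes A$-module defines a family locally on $S^\an$. This applies to the graph families. Over an Artinian base, perfect modules form a full subcategory of the category of families.

\subsection{Charts}

\begin{defn}
A family $P$ over an $n$-dimensional manifold $U$ is a \emph{chart at} $x\in U$ if the minimal form of $\sHom(P_x,P)$ at $x$ is
\[
0\to\cO_U\xrightarrow{\ \gamma\ }\cO_U^n\to\cdots,
\]
starting in degree zero, where $\gamma$ is a system of coordinates centred at $x$. It is a \emph{chart} if this holds at every point.
\end{defn}

The condition at $x$ depends only on the restriction of $P$ to the first order neighbourhood of $x$.

\begin{lem}\label{lem:universal}
Let $P$ be a chart at $x$, and let $Q$ be a family over a complex space $S$ with $Q_s\cong P_x$.
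\begin{enumerate}
\item There is a unique germ $f\colon(S,s)\to(U,x)$ such that $Q\cong f^*P$ near $s$.
\item For $(s',y)$ near $(s,x)$, we have $\Hom(Q_{s'},P_y)=0$ unless $y=f(s')$.
\item Near $x$ the family $P$ is a chart. There the complex $\sHom(P,P)$, and any base change of it, has no negative cohomology, and its cohomology sheaf in degree zero is the structure sheaf.
\end{enumerate}
\end{lem}

\begin{proof}
Take the minimal form of $\sHom(Q,P)$ on $S\times U$ at $(s,x)$. Its restriction to $\{s\}\times U$ is the minimal form of $\sHom(P_x,P)$. So it begins with a map $\gamma\colon\cO\to\cO^n$ whose derivative along $U$ is invertible. By the implicit function theorem, the complex subspace $\{\gamma=0\}$ is the graph of a germ $f$. This proves (2).

On the graph, the generator in degree zero is a morphism $Q\to f^*P$. It spans $\Hom(Q_s,P_x)$, so it is invertible at $s$ and hence near $s$. Conversely, an isomorphism $Q\cong f'^*P$ gives a unit on the graph of $f'$ that is killed by $\gamma$. So $f'=f$, which proves (1).

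For (3) take $Q=P$, so that $f$ is the identity. For $y$ near $x$, the functions $\gamma(y,-)$ are coordinates centred at $y$. The next differential composes with them to zero, so it vanishes at $(y,y)$. Hence $P$ is a chart at $y$. The last assertion holds because $\gamma$ vanishes on the diagonal.
\end{proof}

\begin{lem}\label{lem:charts}
For every $z\in Z$ there is a chart with a fibre isomorphic to $\cO_z\in\Perf A$.
\end{lem}

\begin{proof}
Choose a small, strictly triangular twisted complex $(V,\alpha_0)$ isomorphic to $\cO_z\oplus P'$ for some $P'$. Let $\xi_k\colon\Spec\widehat\cO_z/\fm^k\to\fX$ be the canonical maps. The modules $\cO_{\xi_k}\oplus(P'\otimes\widehat\cO_z/\fm^k)$ are a formal deformation of $(V,\alpha_0)$. Like any formal deformation of a twisted complex, it is given by a Maurer--Cartan element $\widehat\alpha$ reducing to $\alpha_0$, with coefficients in $\widehat\cO_z=\C[[y_1,\dots,y_n]]$. Together with the projector onto the first summand, this gives a formal solution $(\widehat\alpha,\widehat e,\widehat\eta)$ of
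\[
\sum_km_k(\alpha,\dots,\alpha)=0,\qquad m^\alpha_1(e)=0,\qquad m^\alpha_2(e,e)-e=m_1^\alpha(\eta).
\]
By \eqref{eq:bound} this is a finite system of convergent equations in finitely many unknowns. Artin's approximation theorem \cite{Art68} gives a convergent solution that agrees with the formal one modulo $\fm^2$.

We obtain a family $P$ over a neighbourhood of $0\in\C^n$ that agrees with $\cO_{\xi_2}$ to first order. The complex $\RHom(\cO_z,\cO_{\xi_2})$ is the Koszul complex of $y_1,\dots,y_n$ modulo $\fm^2$. So $P$ is a chart at $0$, and hence near $0$.
\end{proof}

Let $Y$ be the set of isomorphism classes of fibres of charts. By Lemma \ref{lem:universal}, the map $U\to Y$ given by a chart is locally injective, and any two such maps differ by local biholomorphisms. Thus $Y$ is a complex manifold, possibly not Hausdorff. Decreasing $\rho$ replaces $Y$ by an open subset. By Lemma \ref{lem:charts} we have an injection $\iota\colon Z\to Y$, $z\mapsto\cO_z$.

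\begin{prop}\label{prop:Y}
The set $\iota(Z)$ has a Hausdorff neighbourhood $Y_A\subset Y$, which is an analytification of $\fX$. For every $\xi\colon S\to\fX$, the pullback of a chart along the induced map $S^\an\to Y_A$ is locally isomorphic to $\cO_\xi$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:universal}(1) to the graph families of affine open subsets of $Z_k$. By uniqueness, the resulting germs glue to holomorphic maps $\iota_k\colon Z_k^\an\to Y$, compatible as $k$ varies. They have the stated pullback property. In particular $\iota$ is continuous, so $\iota(Z)$ is quasi-compact.

The diagonal $\Delta\subset Y\times Y$ is locally closed, so $\overline\Delta\setminus\Delta$ is closed. If $z\ne z'$, then $\Ext^\bullet(\cO_z,\cO_{z'})=0$. This vanishing persists for nearby fibres of two charts, so those fibres are not isomorphic. Hence $\overline\Delta\setminus\Delta$ misses $\iota(Z)\times\iota(Z)$. By quasi-compactness it misses $Y_A\times Y_A$ for some neighbourhood $Y_A$ of $\iota(Z)$, which is then Hausdorff.

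The maps $\iota_k$ induce a homomorphism $\widehat\cO_{Y,\iota(z)}\to\widehat\cO_z$ of power series rings in $n$ variables. It takes the minimal form of $\sHom(\cO_z,P)$ to the Koszul complex of $z$ modulo $\fm^2$. So it takes the coordinates $\gamma$ to coordinates, and is an isomorphism. Each $\iota_k$ is therefore an injective immersion of a compact space, that is, a closed embedding. The ideal of its image is the $(k+1)$-st power of the ideal of $\iota(Z)$, as can be checked in complete local rings. Thus $\fX^\an$ is the completion of $Y_A$.
\end{proof}

From now on we regard $Z$ as a subset of $Y_A$, and shrink $Y_A$ and $\rho$ freely.

\subsection{Comparison with a given neighbourhood}

\begin{prop}\label{prop:realise}
Let $A'$ be an analytic model of a generator on $\fX'$. Let $E$ generate $\Db_Z(X)$ for a complex manifold $X$, and let $J\colon A'\to\fg_E$ be a quasi-isomorphism given by a regular series. Suppose that the induced equivalence $\Phi\colon\Db_{Z'}(\fX')\to\Db_Z(X)$ preserves points. Then there is a biholomorphism of germs $g\colon(Y_{A'},Z')\to(X,Z)$ such that $\Phi(\cO_\xi)$ is a shift of $\cO_{g\xi}$ for every Artinian point $\xi$.
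\end{prop}

\begin{proof}
Let $J$ be regular with radius $r$ on a neighbourhood $X_0$ of $Z$, and take $\rho<r$. For a small twisted complex $(V,\alpha)$ over a manifold $U$, substitute the components of $\alpha$ for the variables $t_j$. This gives a superconnection $(V\otimes E,\ D+J(\alpha))$ on $U\times X_0$. The construction is an $A_\infty$-functor. Splitting idempotents, we get a functor from families over $U$ to perfect complexes on $U\times X_0$, which we call realisation. It commutes with base change and agrees with $\Phi$ on perfect modules over an Artinian base.

Fix a neighbourhood $X_1\Subset X_0$ of $Z$. Let $P$ be a chart at $z'\in Z'$, with realisation $\mathcal R$. The derived restriction of $\mathcal R$ to $\{z'\}\times X_0$ is $\cO_z[k]$ for some $z$ and $k$. After shrinking $U$, the complex $\mathcal R[-k]$ on $U\times X_1$ is therefore a sheaf, which is finite and flat of rank one over $U$. So it is a line bundle on the graph of a holomorphic map $g\colon U\to X_1$. The point $g(y)$ depends only on the isomorphism class of $P_y$. These maps thus glue near $Z'$, and Proposition \ref{prop:Y} gives the claim about Artinian points.

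Taking $\xi$ with values in the dual numbers shows that the derivative of $g$ at $z'$ is, up to sign, the isomorphism $\Phi\colon\Ext^1(\cO_{z'},\cO_{z'})\to\Ext^1(\cO_z,\cO_z)$. The map $g\colon Z'\to Z$ is injective because $\Phi$ is an equivalence. It is surjective, since otherwise some $\Phi^{-1}(\cO_z)$ would be a nonzero object orthogonal to all points. As $Z'$ is compact, $g$ is a biholomorphism of germs.
\end{proof}

\begin{thm}\label{thm:torelli}
Let $Z\subset X$ and $Z'\subset X'$ be compact projective subvarieties of complex manifolds, with generators $E$ and $E'$.
\begin{enumerate}
\item For $A=\cH^X_E$ there is an isomorphism of analytifications $Y_A\cong X$.
\item Let $f\colon\cH^{X'}_{E'}\to\cH^X_E$ be an analytic isomorphism that preserves points. Then there is a biholomorphism $g\colon(X',Z')\to(X,Z)$ such that the induced equivalence sends $\cO_\xi$ to a shift of $\cO_{g\xi}$, for all Artinian points $\xi$.
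\item If $\omega_X$ is non-torsion on the normalisation of every irreducible curve in $Z$, then every $f$ preserves points.
\item Let $\widehat g$ be an isomorphism from the completion of $X'$ to that of $X$, and let $E=\widehat g_*E'$. Then $\widehat g$ converges if and only if $\widehat g_*$ is induced by an analytic isomorphism $\cH^{X'}_{E'}\to\cH^X_E$.
\end{enumerate}
\end{thm}

\begin{proof}
An Artinian point $\xi\colon\Spec\Lambda\to\fX$ is determined by the sheaf $\xi_*\cO$ with its $\Lambda$-action. A morphism of formal neighbourhoods is determined by its effect on Artinian points. So (1) follows from Proposition \ref{prop:realise} with $J=I$, which is regular by Lemma \ref{lem:regular}. For (2), apply the proposition to the regular series $J=I\circ f$, and use (1) for $X'$.

In (4), if $\widehat g_*$ is induced by an analytic $f$, then the map $g$ of (2) has completion $\widehat g$ by the same remark. Conversely, a biholomorphism identifies the Dolbeault algebras.

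For (3) we follow \cite{BO}. The equivalence commutes with Serre functors. So the dimensions agree, and each cohomology sheaf $F$ of the image of $\cO_{z'}$ satisfies $F\otimes\omega_X\cong F$. Suppose that the support of $F$ contains a curve. Pull $F$ back to its normalisation, divide by torsion and take determinants. This shows that $\omega_X$ is torsion there, a contradiction. So the image of $\cO_{z'}$ has finite support. It is simple and has no negative self-extensions, and such an object is a shifted point sheaf \cite{BO}.
\end{proof}

\section{The universal complex}\label{sec:universal}

We return to an arbitrary analytic model $A$ and write $Y=Y_A$. To recover $A$ from $Y$ we glue the charts into a single complex carrying an analytic action of $A$.

\subsection{Local construction}

Let $\beta$ be a $\dbar$-closed $(0,2)$-form. A \emph{$\beta$-twisted $A$-complex} is a graded smooth bundle $G$ of finite rank with an operator
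\[
\bD=D+d_A+\mu\quad\text{on }\sA(G)\{t\},\qquad\bD^2=\beta .
\]
Here $D$ satisfies the Leibniz rule for $\dbar$, and $\mu\in\sA(\End G)\{t\}$ has no constant term. Morphisms form a complex of fine sheaves $\sHom_A(G,G')=\sA(\Hom(G,G'))\{t\}$.

The pair $(G,D)$ is a complex of coherent sheaves on the $\cO^*$-gerbe defined by $\beta$ \cite{Blo}. We write $\Db_Z(Y,\beta)$ for the bounded derived category of such twisted sheaves with support in $Z$. The bundle $\End G$ is an untwisted superconnection. So if $G$ is supported on $Z$, then $\fg_G$ and $\cH^Y_G$ are defined as in \S\ref{sec:dolbeault}, and $\mu$ is an analytic morphism $A\to\fg_G$.

For a small twisted complex $T$ over a manifold, $\sHom(A,T)$ is a holomorphic family of analytic right modules. Its dual $\cE(T)=\sHom(A,T)^\vee$ is an $A$-complex with $\beta=0$. The assignment $\cE$ is a contravariant $A_\infty$-functor.

\begin{lem}\label{lem:local}
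Let $P=(T,e)$ be a chart at $z\in Z$. Near $z$ the homotopy idempotent $\cE(e)$ has an image $\cE(P)$, which is an $A$-complex on a trivial bundle. The map $\sHom(P,P)\to\sHom_A(\cE(P),\cE(P))$ is a quasi-isomorphism on stalks at points of $Z$.
\end{lem}

\begin{proof}
By \eqref{eq:hpl} we may replace $\cE(T)$ by a trivial bundle with $\bD=\dbar+d_A+\delta$, where $\delta$ is holomorphic and vanishes at the point $(z,t=0)$. Write $\epsilon$ for the transferred morphism $\cE(e)$. Then $q=\epsilon^2-\epsilon$ is the boundary of a holomorphic series, so it vanishes at $(z,0)$. It thus has small norm after shrinking the base and the radius. The convergent series
\[
\epsilon'=\tfrac12+(\epsilon-\tfrac12)(1+4q)^{-1/2}
\]
is a closed strict idempotent. It is homotopic to $\epsilon$, because $\epsilon'-\epsilon$ is $q$ times a closed element. Let $\epsilon_0$ be its value at $(z,0)$. The invertible element $\epsilon'\epsilon_0+(1-\epsilon')(1-\epsilon_0)$ conjugates $\epsilon_0$ to $\epsilon'$. This gives the image $\cE(P)$.

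For the second claim, work at any point $z$ of $Z$. By Lemmas \ref{lem:universal} and \ref{lem:charts} we may assume that $T_z$ is strictly triangular, and it suffices to treat $T$ in place of $P$. For small $r$ consider the map of fibres
\[
\Hom(T_z,T_z)\to\Hom_A(\cE(T_z),\cE(T_z))_r .
\]
It preserves the finite filtrations given by triangularity. On each graded piece it is a shift of the Yoneda map $A\to\Hom_A(A^*,A^*)_r$. That map is a section of evaluation at $1$, so it is a homotopy equivalence by Lemma \ref{lem:yoneda}. Lemma \ref{lem:open}, applied to the cone, gives a quasi-isomorphism on stalks at $z$ for each small $r$. Now take the colimit over $r$.
\end{proof}

\subsection{Gluing}

The next lemma is a form of the Milnor descent of Ben-Bassat--Block \cite{BBB}. We give the proof because of the series coefficients.

\begin{lem}\label{lem:glue}
Let $G_1$ and $G_2$ be $\beta$-twisted $A$-complexes defined near compact sets $K_1$ and $K_2$, and suppose that the bundle $G_2$ is trivial. Let $f\colon G_1\to G_2$ be a homotopy equivalence near $K_1\cap K_2$. Then there is a $\beta$-twisted $A$-complex near $K_1\cup K_2$ that is homotopy equivalent to $G_i$ near $K_i$, compatibly with $f$ up to homotopy.
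\end{lem}

\begin{proof}
For a graded bundle $W$ with a $(0,1)$-connection $\nabla$, let
\[
\Fr(W)=W\oplus W[-1],\qquad\bD=d_A+\begin{pmatrix}\nabla&\beta-\nabla^2\\1&-\nabla\end{pmatrix}.
\]
This object is contractible. It is also free: closed morphisms $\Fr(W)\to G$ correspond to arbitrary linear maps $W\to G$ with coefficients in $\sA\{t\}$. Conversely, let $G$ be contractible. Its fibres are exact, so as a bundle $G=W\oplus D_0W$, where $D_0$ is the fibre differential. The induced map $\Fr(W)\to G$ is invertible modulo the $t_j$ and forms of positive degree, and is therefore an isomorphism.

Near $K_1\cap K_2$ we have a closed map $G_1\oplus\Fr(G_2)\to G_2$ extending $f$, which is split surjective as a linear map. Its kernel is contractible, so it has a closed section. Hence there is a strict isomorphism
\[
G_1\oplus\Fr(G_2)\cong G_2\oplus\Fr(W),\qquad\text{where }W\oplus W[-1]\cong G_1\oplus G_2[-1]\text{ as bundles}.
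\]
By induction on $j$, the class of each $W^j$ in topological $K$-theory is restricted from $K_1$. Choose $W'$ with $W\oplus W'$ trivial. After adding trivial summands, $W'$ extends to a neighbourhood of $K_1$. Then $G_1\oplus\Fr(G_2\oplus W')$ is defined near $K_1$, the object $G_2\oplus\Fr(W\oplus W')$ is defined near $K_2$, and the two are strictly isomorphic near $K_1\cap K_2$.

Write this isomorphism as $\gamma_0(1+v)$, where $\gamma_0$ is an isomorphism of bundles and $v$ has no term of order and form degree zero. Extend $v$ to $K_1$ with a cut-off function, and conjugate the first object by $1+v$. The two objects can now be glued by $\gamma_0$.
\end{proof}

\begin{prop}\label{prop:universal}
Near $Z$ there are a form $\beta$ and a $\beta$-twisted $A$-complex $E'$ with the following property: locally along $Z$, after untwisting by a primitive of $\beta$, it is homotopy equivalent to $\cE(P)$ for a chart $P$. If $\dim Z\le1$ one can take $\beta=0$.
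\end{prop}

\begin{proof}
Cover $Z$ by charts $P_i$. They are locally isomorphic, and their automorphism sheaf is $\cO_Y^*$. The failure of the cocycle condition is a class $o\in H^2(Z,\cO_Y^*|_Z)$. The restrictions $P_i|_Z$ are locally isomorphic to graph families, and these do glue. So $o$ vanishes in $H^2(Z,\cO_Z^*)$, and hence in $H^3(Z,\mathbb Z)$. By the exponential sequence, $o$ lifts to $H^2(Z,\cO_Y|_Z)$. This group is zero if $\dim Z\le1$, since $Z$ is then a union of two compact sets with bases of Stein neighbourhoods.

Represent the lift by a form $\beta$, and choose $b_i$ and $c_{ij}$ with $\dbar b_i=\beta$ and $b_i-b_j=\dbar c_{ij}$. Adding $b_i$ to the operator of $\cE(P_i)$ gives a $\beta$-twisted $A$-complex $G_i$. The transition maps are multiplied by $e^{\pm c_{ij}}$. With the appropriate sign of $\beta$ this cancels $o$. After refining the cover and rescaling by units, we get isomorphisms in the sheaves $H^0\sHom_A(G_i,G_j)$ that satisfy the cocycle condition.

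By Lemmas \ref{lem:universal}(3) and \ref{lem:local}, the complexes $\sHom_A(G_i,G_j)$ have no negative cohomology along $Z$. They consist of fine sheaves. So over a compact subset of $Z$, every section of $H^0$ is represented by a closed morphism, unique up to homotopy. The same holds for objects locally equivalent to the $G_i$. Now take a finite cover of $Z$ by small compact sets, and apply Lemma \ref{lem:glue} to add one set at a time.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
Every analytic model $A$ of $E$ determines an analytification $Y_A$ of $\fX$, and $Y_A\cong X$ if $A=\cH_E^X$. There are a form $\beta$, which is zero if $\dim Z\le1$, and an equivalence $\Psi\colon\Db_Z(\fX)\to\Db_Z(Y_A,\beta)$ with $\Psi(\cO_z)\cong\cO_z$, such that $A$ is analytically isomorphic to $\cH^{Y_A}_{\Psi(E)}$.
\end{thm}

\begin{proof}
The first sentence is Proposition \ref{prop:Y} and Theorem \ref{thm:torelli}(1). Let $(E',\mu)$ be as in Proposition \ref{prop:universal}, and define $\Psi(G)=G\otimes_AE'$ on $\Perf A=\Db_Z(\fX)$. On a chart there is an isomorphism
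\begin{equation}\label{eq:psi}
\Psi(G)\cong\sHom(G,P)^\vee,
\end{equation}
natural in $G$. By Proposition \ref{prop:Y}, the right hand side restricts to $\xi^*G$ on every Artinian point $\xi$. Perfect complexes over $\widehat\cO_z$ that are isomorphic modulo every power of $\fm$ are isomorphic, by the Mittag-Leffler condition. So
\begin{equation}\label{eq:stalk}
\Psi(G)\otimes\widehat\cO_z\cong G\otimes\widehat\cO_z\qquad(z\in Z).
\end{equation}
After shrinking $Y$, the complex $E'=\Psi(E)$ is therefore supported on $Z$. It also follows that $\Psi(\cO_z)\cong\cO_z$.

Next we show that $\mu\colon A\to\fg_{E'}$ is a quasi-isomorphism. By \eqref{eq:psi} we have natural maps
\[
\Hom(G,\cO_z)\xrightarrow{\ \Psi\ }\Hom(\Psi(G),\Psi(\cO_z))\cong\Hom(G,\cO_z).
\]
The composite is an endomorphism of the functor represented by $\cO_z$, and it does not kill the identity of $\cO_z$. So it is a nonzero scalar, and the first map is bijective. Consider the cohomological functor
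\[
G'\mapsto H^0\operatorname{Cone}\big(\RHom(E,G')\to\RHom(E',\Psi(G'))\big).
\]
We have just seen that it vanishes on all shifted point sheaves. By Lemma \ref{lem:points} it is zero. Taking $G'=E[i]$ shows that $\mu$ is a quasi-isomorphism. As $\mu$ is analytic, $A$ is analytically isomorphic to $\cH^Y_{E'}$. Moreover $\Psi$ is fully faithful, since $E$ generates.

Finally let $G$ be a coherent sheaf on $Z$. By \eqref{eq:stalk}, $\Psi(G)$ is a twisted coherent $\cO_Z$-module. It is thus the zeroth cohomology of its derived restriction to $Z$. By \eqref{eq:psi}, a local isomorphism between $P|_Z$ and the graph family identifies this sheaf with $G$. Two such isomorphisms differ by a unit that is independent of $G$. Hence $\Psi(G)\cong G\otimes L$ for a fixed twisted line bundle $L$ on $Z$. By GAGA every twisted coherent $\cO_Z$-module has this form. These modules generate $\Db_Z(Y,\beta)$, so $\Psi$ is an equivalence.
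\end{proof}

\begin{cor}\label{cor:main}
The formal scheme $\fX$ has an analytification if and only if some, or equivalently every, generator has an analytic model. If $\Db_Z(\fX)$ and $\Db_{Z'}(\fX')$ are equivalent as DG categories, then $\fX$ has an analytification if and only if $\fX'$ does.
\end{cor}

\begin{proof}
An analytification gives analytic models of all generators by \S\ref{sec:dolbeault}, and an analytic model gives an analytification by the theorem. An equivalence preserves generators and their endomorphism algebras.
\end{proof}

\section{Analytic Koszul duality}\label{sec:koszul}

Let $X$ be an analytification of $\fX$ and let $A=\cH^X_E$. Shrink $X$ so that $I$ is regular on $X$, and so that the objects of $\Db_Z(X)$ and the diagonal of $X\times X$ are represented by superconnections. Fix a neighbourhood $U\Subset X$ of $Z$. Through $I$, each fibre $E_x$ is a finite analytic $A$-module. The essential point in the next statement is that $r_0$ does not depend on $z$.

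\begin{prop}\label{prop:fibres}
For a minimal module $M$ there is $r_0>0$ such that, for all $0<r\le r_0$ and all $z\in Z$, the complex $\Hom_A(M,E_z)_r$ is Fredholm and its inclusion in $\Hom_A(M,E_z)_0$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Call a module $N$ \emph{good at $r$} if the conclusion holds with $N$ in place of $E_z$. For a superconnection $G$ put $N(G)=\Gamma_U(\Hom(E,G))^*$. This is a strict left $\fg_E$-module, and the norm of the resulting $A$-action is bounded by a fixed multiple of $\|I\|_r$. So for all $r$ below a bound that is independent of $G$, the assignment $G\mapsto\Hom_A(M,N(G))_r$ is a DG functor.

The morphism $I$ induces a quasi-isomorphism of modules $N(E)=\fg_E^*\to A^*$. By Lemmas \ref{lem:transfer}(3) and \ref{lem:yoneda}, $N(E)$ is good at all $r\le r_1$, for some $r_1>0$. For each fixed $r$, the objects $G$ with $N(G)$ good form a thick subcategory. Hence $N(G)$ is good at all $r\le r_1$, for every $G\in\Db_Z(X)$.

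Let $\cK$ be a superconnection representing the diagonal. Its restriction $\cK_z$ to $\{z\}\times X$ represents $\cO_z$. Evaluation at $z$, followed by the augmentation of the fibre $\cK_{(z,z)}$, is a $\fg_E$-linear quasi-isomorphism $\Gamma_U(\Hom(E,\cK_z))\to E_z^*$. Let $C_z$ be the cone of the dual map $E_z\to N(\cK_z)$. It is Fredholm and acyclic, hence contractible.

We claim that the contracting homotopies can be bounded uniformly in $z\in Z$. Trivialise $\cK$ locally in the first variable. The operators $D$ for nearby $z$ then differ by smooth terms of order zero that depend smoothly on $z$. So the complexes $C_z$ have a common underlying Banach space. The evaluation maps are norm-continuous in $z$ as well. Indeed, the components of form degree zero of elements in the unit ball are bounded and have bounded $\dbar$, so they are equicontinuous on compact subsets of $U$. Thus the differential $d_z$ of $C_z$ is norm-continuous. If $h$ contracts $C_{z_0}$, then $h[d_z,h]^{-1}$ contracts $C_z$ for $z$ near $z_0$. The claim follows by compactness.

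By Lemma \ref{lem:transfer}(2), there is $r_0\le r_1$ such that $\Hom_A(M,C_z)_r$ is contractible for all $z\in Z$ and $0\le r\le r_0$. So $E_z$ is good at these radii.
\end{proof}

For a superconnection $F$ defined near $Z$, let $\DD F=\Gamma_U(\Hom(F,E))$ with $U$ small. This is a finite analytic module. By Lemma \ref{lem:transfer}(3) it is independent of $U$ up to canonical isomorphism in $\mathsf{mod}^\an A$.

\begin{thm}\label{thm:koszul}
The functor $\DD\colon\Db(X,Z)^{\mathrm{op}}\to\mathsf{mod}^\an A$ is an equivalence.
\end{thm}

\begin{proof}
Let $M$ be minimal. Since $I$ is regular, for small $r$ the complexes $\Hom_A(M,E_x)_r$ are the fibres of a Banach superconnection $\cS_rM$ on $X$. By Proposition \ref{prop:fibres} and Lemma \ref{lem:open}, it is a perfect complex near $Z$. For the same reason, the maps $\cS_rM\to\cS_{r'}M$ with $r'<r$ are quasi-isomorphisms near $Z$. We obtain an exact contravariant functor $\cS\colon\mathsf{mod}^\an A\to\Db(X,Z)$.

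The colimit over $r$ and $U$ of $\Gamma(U,\sA(\Hom(F,\cS_rM)))$ is the complex of regular series along $Z$ with coefficients in $M^*\otimes\Hom(F,E)$. By Lemma \ref{lem:regular}(2), it is quasi-isomorphic to $\Hom^\an_A(M,\DD F)$. This gives an adjunction
\[
\Hom_{\Db(X,Z)}(F,\cS M)\cong\Hom_{\mathsf{mod}^\an A}(M,\DD F).
\]
We show that both units are invertible.

By Proposition \ref{prop:fibres}, the unit $F\to\cS\DD F$ has as its fibre at $z\in Z$ the evaluation map
\[
F_z\to\RHom_A(\RHom(F,E),E_z),
\]
in which no convergence condition remains. This is the case $G=\cO_z$ of the natural map
\[
\RHom(F,G)^*\to\RHom_A\big(\RHom(F,E),\RHom(E,G)^*\big).
\]
The latter is a quasi-isomorphism for $G=E$ by Lemma \ref{lem:yoneda}, and hence for all $G\in\Db_Z(X)$. So the unit is invertible on fibres along $Z$, and therefore near $Z$.

Let $N$ be the cone of the other unit $M\to\DD\cS M$. By the triangle identity and the previous paragraph, $\cS N=0$. Taking fibres, the functor $G\mapsto\RHom_A(N,\RHom(E,G)^*)$ vanishes on all point sheaves. Its value on $E$ is $N^*$. In particular it has finite dimensional values, so it vanishes by Lemma \ref{lem:points}. Hence $N=0$.
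\end{proof}

\section{Calabi--Yau structures and examples}\label{sec:cy}

\subsection{Volume germs from analytic CY structures}

In this subsection $X$ is projective, as in \cite{vG}, and $A=\cH^X_E$ for a generator $E$. By localisation and the Hochschild--Kostant--Rosenberg theorem \cite{Kel},
\[
\mathrm{HH}_j(A)\cong\bigoplus_{q-p=j}H^p_Z(X,\Omega^q_X),
\]
with algebraic local cohomology on the right. This vanishes for $j<-n$. Together with formal duality \cite[III.3]{Har} it gives
\[
\mathrm{HC}^{-n}_\lambda(A)\cong\mathrm{HH}^{-n}(A,A^\vee)\cong H^n_Z(X,\cO_X)^\vee\cong H^0(\fX,\Omega^n_\fX).
\]
The class of a formal $n$-form $\widehat\nu$ induces on each $\Ext^n(G,G)$ the Serre trace defined by $\widehat\nu$. It is a right Calabi--Yau class exactly when $\widehat\nu$ vanishes nowhere. For a volume germ $\nu$, the analytic cocycle $\phi^\nu$ of \cite[Theorem 3]{vG} is induced by $\int\nu\wedge\operatorname{tr}(-)$. We normalise the isomorphism above so that its class corresponds to $\nu$.

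\begin{thm}\label{thm:cy}
A right Calabi--Yau class in $\mathrm{HC}_\lambda^{-n}(A)$ has an analytic representative if and only if it equals $[\phi^\nu]$ for a volume germ $\nu$, which is then unique.

Let $(X',Z',E',\nu')$ be a second set of data. If a cyclic analytic isomorphism between the cyclic models of $\nu'$ and $\nu$ preserves points, then the map $g$ of Theorem \ref{thm:torelli} satisfies $g^*\nu=\pm\nu'$, with a locally constant sign.
\end{thm}

\begin{proof}
Let $\phi$ be an analytic cocycle, with formal form $\widehat\nu$. We must show that $\widehat\nu$ converges. For a small twisted complex $T=(V,\alpha)$ over a manifold $U$, put
\[
\tau(b)=\sum_{k\ge0}\operatorname{str}_V\phi_k(\alpha,\dots,\alpha)(b),\qquad b\in\sHom(T,T).
\]
After decreasing $\rho$ this series converges, since $\phi$ is analytic. The cocycle equation says that $\tau$ is a chain map to $\cO_U[-n]$ which is graded symmetric on cohomology. On perfect modules it is the trace attached to $[\phi]$ by Morita invariance.

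For a holomorphic vector field $v$ on $U$, differentiating the Maurer--Cartan equation shows that $\partial_v\alpha$ is a cocycle. Differentiating the equation of a closed morphism shows that its class $\kappa(v)$ commutes with all morphisms. So for a chart $P=(T,e)$ the function
\[
\tau\big(e\,\kappa(v_1)\cdots\kappa(v_n)\big)
\]
depends only on the local isomorphism class of $P$. These functions define a holomorphic tensor on $Y_A$, which is the germ $(X,Z)$ by Theorem \ref{thm:torelli}(1).

By Proposition \ref{prop:Y}, the Taylor series of this tensor at $z\in Z$ is computed from graph families. The Koszul resolution identifies the Ext-algebra of a graph family with the exterior algebra of the tangent sheaf. Under this identification $\kappa$ is the identity up to sign, and the Serre trace is a nonzero universal multiple of contraction with $\widehat\nu$. So a multiple of our holomorphic tensor has completion $\widehat\nu$. Thus $\widehat\nu$ is the completion of a germ $\nu$, which is unique and vanishes nowhere near $Z$.

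For the second part, the cyclic model of $\nu$ is analytically isomorphic to $A$, and its cyclic structure represents $[\phi^\nu]$ \cite{vG}. A cyclic isomorphism therefore matches $[\phi^{\nu'}]$ with $[\phi^\nu]$, and so matches the traces. By Theorem \ref{thm:torelli}(2) it sends $\cO_\xi$ to a shift of $\cO_{g\xi}$. A shift changes the tensor above at most by a sign. Hence $g^*\nu=\pm\nu'$ at every point of $Z'$, to all orders.
\end{proof}

The theorem concerns classes in ordinary cyclic cohomology. We make no claim about the kernel of the map from analytic to ordinary cyclic cohomology.

\subsection{Two examples}

\begin{ex}[No analytic model]
Let $\varphi\in s\C[[s]]$ be divergent, and fix $\tau$ in the upper half plane. Let $\fX$ be the fibre product over $\operatorname{Spf}\C[[s]]$ of the formal families of elliptic curves with periods $\tau+s$ and $\tau+\varphi(s)$. This is a formal Calabi--Yau threefold whose reduction $Z$ is an abelian surface.

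Suppose that $\fX$ has an analytification. Every infinitesimal deformation of $Z$ in $\fX$ is a fibre, so the Douady space is a smooth curve at $Z$. Let $u$ be a holomorphic coordinate on it. The universal family of tori has period matrix $\operatorname{diag}(\tau+s(u),\,\tau+\varphi(s(u)))$, for a formal change of coordinates $s(u)$. Both entries converge, so $\varphi$ converges, which is false. By Corollary \ref{cor:main}, no generator of $\Db_Z(\fX)$ has an analytic model.
\end{ex}

\begin{ex}[Two analytic models]
By \cite{FT}, there is a blow-up $X$ of $\mathbb P^2$ in nine points of a smooth cubic such that the strict transform $Z$ has non-torsion normal bundle $N$ and no holomorphic tubular neighbourhood. Let $X'=\mathbb P(\cO_Z\oplus N)$, containing $Z$ as the zero section of $N$. The two formal neighbourhoods are isomorphic \cite{Arn}. So for $E=\cO_Z\oplus\cO_Z(1)$, the algebras $\cH^X_E$ and $\cH^{X'}_E$ are $A_\infty$-isomorphic.

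They are not analytically isomorphic. Indeed $\omega_X|_Z=N^{-1}$ is non-torsion, so by Theorem \ref{thm:torelli} an analytic isomorphism would give a biholomorphism $(X',Z)\cong(X,Z)$. Composing it with the inverse of its linear part would give a tubular neighbourhood.

The example also shows that Theorem \ref{thm:torelli} needs a generator. The Ext-algebra of $\cO_Z$ alone is the exterior algebra on one class of degree one, on both surfaces.
\end{ex}

\end{document}
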